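\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\parskip \medskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\tl}{t_{\mathrm{L}}}
\newcommand{\thit}{t_{\mathrm{H}}}
\newcommand{\ttwo}{t_{\mathrm{H}}^{(2)}}
\newcommand{\trel}{t_{\mathrm{rel}}}
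\newcommand{\tct}{t_{\mathrm{cts}}}

\begin{document}
\title{\bf Mixing times are almost hitting times of large sets for two independent copies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Peres and Sousi, and independently Oliveira, showed that the mixing time of a lazy reversible Markov chain is equivalent to the worst expected hitting time of a large set. We remove the reversibility assumption in two ways. For every irreducible aperiodic finite chain, the mixing time lies between constant multiples of $T$ and $T\log\log T$, where $T$ is the worst expected hitting time of a large set by two independent copies of the chain. For one copy, the original equivalence holds up to a factor $1+K$, where $K$ is the sector constant of the chain, and this factor is optimal. The second result follows from an estimate that holds for each initial distribution and does not involve the relaxation time. We also disprove a conjecture of Hermon on non-reversible chains.
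\newline
MSC 2020 \emph{subject classifications.} Primary 60J10.
\end{abstract}

\section{Introduction}

A Markov chain that is unlikely to have visited some large set cannot be close to equilibrium. For lazy reversible chains this is the only obstruction to mixing, but in general there are others. In this paper we show that for every chain it is almost the only obstruction, provided that we run two copies of the chain (Theorem~\ref{thm:two}). We also determine how much can be lost with one copy (Theorem~\ref{thm:sector}).

Throughout, $P$ is an irreducible transition matrix on a finite set $\Omega$ with at least two elements, and $\pi$ is its stationary distribution. Writing $\|\cdot\|$ for total variation distance, we set
\[
d(t)=\max_x\|P^t(x,\cdot)-\pi\| \quad\text{and}\quad \tmix(\epsilon)=\min\{t\geq 0: d(t)\leq\epsilon\}.
\]
We abbreviate $\tmix(1/4)$ to $\tmix$. The same quantity for the lazy matrix $P_L=(I+P)/2$ is denoted by $\tl$. With $\tau_A$ the first time $t\geq0$ at which the chain is in $A$, let
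\[
\thit(\alpha)=\max_{x,\,A:\,\pi(A)\geq\alpha}\E_x[\tau_A].
\]
Building on work of Aldous~\cite{Aldous}, Peres and Sousi~\cite{PS} and Oliveira~\cite{Oliveira} proved that for $\alpha<1/2$ all reversible chains satisfy
\begin{equation}\label{eq:PS}
c_\alpha\thit(\alpha)\leq\tl\leq C_\alpha\thit(\alpha).
\end{equation}
Griffiths, Kang, Oliveira and Patel~\cite{GKOP} extended this to $\alpha=1/2$. Without reversibility the upper bound fails: for biased random walk on the $n$-cycle, $\thit(\alpha)$ has order $n$ and $\tl$ has order $n^2$.

Our first theorem concerns the pair $(X_t,X'_t)$, where $X$ and $X'$ are independent chains with transition matrix $P$. The pair is a Markov chain on $\Omega^2$ with stationary distribution $\pi\otimes\pi$, and we define
\[
\ttwo(\alpha)=\max_{x,x',\,A\subseteq\Omega^2:\,(\pi\otimes\pi)(A)\geq\alpha}\E_{x,x'}[\tau_A].
\]

\begin{theorem}\label{thm:two}
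Let $0<\alpha\leq1/2$. There are a constant $c_\alpha>0$ and a universal constant $C$ such that every irreducible aperiodic chain satisfies
\[
c_\alpha\,\ttwo(\alpha)\leq\tmix\leq C\,\ttwo(\alpha)\,\log\log\bigl(\ttwo(\alpha)+16\bigr).
\]
\end{theorem}

The theorem assumes neither reversibility nor laziness, and the bounds do not involve the number of states. We do not know whether the double logarithm can be removed. Example~\ref{ex:haight} shows that our argument cannot remove it.

\begin{remark}
Three descriptions of mixing by hitting times were known for non-reversible chains. The parameter $\thit(\alpha)$ is equivalent to the Ces\`aro mixing time \cite{PS,Oliveira,GKOP}, which can be as small as $\sqrt{\tl}$. Sousi and Winkler~\cite{SW} obtained an equivalence with $\tmix$, free of any extra factor, by allowing the target set to change at every step. Hermon~\cite{Hermon} bounded the mixing time by a hitting time plus a spectral term; his bound is discussed below. In Theorem~\ref{thm:two} the target is fixed and there is no spectral term.
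\end{remark}

\begin{remark}
Two classical ideas lie behind Theorem~\ref{thm:two}. The first is that a dynamical system is weakly mixing if and only if its Cartesian square is ergodic. The second is Ruzsa's triangle inequality, in its entropy form~\cite{Tao}. It implies that if $\xi,\xi',\zeta$ are independent elements of a finite abelian group, with $\xi,\xi'$ identically distributed and $\xi-\xi'$ uniform, then $\zeta+\xi$ has at most half the entropy deficit of $\zeta$. Proposition~\ref{prop:halving} is an analogue for Markov chains, in which a random splitting time takes the place of the group structure.
\end{remark}

To state the result for one copy we need a measure of non-reversibility. For real functions on $\Omega$ let $\langle f,g\rangle=\sum_x\pi(x)f(x)g(x)$ and $\mathcal{E}(f)=\langle(I-P)f,f\rangle$. The \textbf{sector constant} of $P$ is the least $K\geq0$ such that
\begin{equation}\label{eq:sector}
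|\langle Pf,g\rangle-\langle f,Pg\rangle|\leq K\bigl(\mathcal{E}(f)+\mathcal{E}(g)\bigr)\quad\text{for all } f,g.
\end{equation}
It is finite for every irreducible chain, it is the same for $P$ and $P_L$, and it vanishes exactly when $P$ is reversible. Conditions of this type are standard in the study of central limit theorems for Markov chains~\cite{KLO}.

\begin{theorem}\label{thm:sector}
Let $0<\alpha\leq1/2$. There are a constant $c_\alpha>0$ and a universal constant $C$ such that every irreducible chain with sector constant $K$ satisfies
\[
c_\alpha\thit(\alpha)\leq\tl\leq C(1+K)\,\thit(\alpha).
\]
\end{theorem}

The case $K=0$ is \eqref{eq:PS}. Example~\ref{ex:cycle} shows that the factor $1+K$ has the right order for every $K$. In Section~\ref{sec:cycles} we apply the theorem to chains whose stationary flow is made of short cycles.

We deduce Theorem~\ref{thm:sector} from a statement about a single initial distribution $\mu$. Let $\tau^L_A$ be the hitting time of $A$ by the lazy chain, and put
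\[
d_\mu(t)=\|\mu P_L^t-\pi\|\quad\text{and}\quad h_\mu(t)=\max_{A\subseteq\Omega}\bigl(\pi(A)-\P_\mu(\tau^L_A\leq t)\bigr).
\]

\begin{theorem}\label{thm:local}
For every irreducible chain with sector constant $K$, every distribution $\mu$ and all integers $s,t\geq1$,
\[
h_\mu(t)\leq d_\mu(t)\qquad\text{and}\qquad d_\mu(t+s)\leq h_\mu(t)+7\left(\frac{(1+K)\,t}{s}\right)^{1/3}.
\]
\end{theorem}

\begin{remark}
For reversible chains, Basu, Hermon and Peres~\cite{BHP} and Hermon~\cite{Hermon} compared $d_\mu$ with hitting probabilities, up to a time shift of the order of the relaxation time. Their bounds are the sharper ones when the relaxation time is small. However, the relaxation time can be far larger than the time needed to mix from $\mu$, and Theorem~\ref{thm:local} has no such term. As in \cite{PS,BHP}, the proof waits for the chain to hit a suitably chosen good set. Control of the time derivative of $P_L^s$ was used for a related purpose by Hermon and Peres~\cite{HP}.
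\end{remark}

Finally, one might hope to repair \eqref{eq:PS} by adding a relaxation time. Consider the continuous time chain with kernel $H_t=e^{t(P-I)}$ and mixing times $\tct(\epsilon)$. Let $\trel$ be the inverse spectral gap of $(P+P^*)/2$, where $P^*$ is the time reversal of $P$, and let
\[
t_*=\inf\{t:\mathrm{Var}_\pi(H_tf)\leq e^{-2}\,\mathrm{Var}_\pi(f)\text{ for all }f\}.
\]
One always has $t_*\leq\trel$. Let $\mathrm{hit}_\alpha(p)$ be the least time by which, from any state, any given set of measure at least $\alpha$ has been hit with probability at least $1-p$. Hermon~\cite[Section~1]{Hermon} proved that
\begin{equation}\label{eq:hermon}
\tct(\epsilon)\leq\mathrm{hit}_{1-\delta}(\epsilon-\delta)+C_\delta\,\trel\log(\trel\vee e),
\end{equation}
and conjectured that the last term can be replaced by $C_\delta t_*$. The next theorem shows that the conjecture is false and that the logarithm in \eqref{eq:hermon} is necessary.

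\begin{theorem}\label{thm:counter}
For all large $n$ there is an irreducible chain on $n$ states with $\max_{x,y}\E_x[\tau_y]\leq en$ and $t_*\leq\trel\leq2n$, such that
\[
\max_x\|H_t(x,\cdot)-\pi\|=1-o(1)\quad\text{at time } t=\tfrac{1}{40}\,n\log n.
\]
\end{theorem}

\section{Preliminaries}\label{sec:prel}

In this section we prove the lower bounds in Theorems~\ref{thm:two} and~\ref{thm:sector} and collect the tools needed for the upper bounds. Logarithms are natural unless a base is shown, and inequalities between measures are understood pointwise.

\begin{lemma}\label{lem:lower}
For every irreducible aperiodic chain and every $0<\alpha\leq1/2$,
\[
\thit(\alpha)\leq\ttwo(\alpha)\leq\frac{2}{\alpha}\,\lceil\log_2(4/\alpha)\rceil\,\tmix .
\]
\end{lemma}

\begin{proof}[\textbf{Proof}]
For the first inequality, consider sets of the form $A\times\Omega$. For the second, let $n=\tmix(\alpha/4)$, which is at most $\lceil\log_2(4/\alpha)\rceil\tmix$ by \cite[Section~4.5]{LP}. From any starting pair, the law of $(X_n,X'_n)$ is within $\alpha/2$ of $\pi\otimes\pi$. A set of measure at least $\alpha$ is therefore hit in each block of $n$ steps with conditional probability at least $\alpha/2$, and its expected hitting time is at most $2n/\alpha$.
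\end{proof}

This is the lower bound in Theorem~\ref{thm:two}. Passing from $P$ to $P_L$ doubles every expected hitting time, so the lemma applied to $P_L$ gives the lower bound in Theorem~\ref{thm:sector}.

The next lemma is a form of the known bound on Ces\`aro mixing by $\thit(1/2)$ \cite{PS,Oliveira,GKOP}. We include a short direct proof.

\begin{lemma}\label{lem:cesaro}
Let $R$ be a transition matrix on a finite set with stationary distribution $\rho$. Suppose that $\E_z[\tau_A]\leq T<\infty$ for all states $z$ and all sets $A$ with $\rho(A)\geq1/2$. Then for all $z$ and all $t\geq1$,
\[
\Bigl\|\frac1t\sum_{u=0}^{t-1}R^u(z,\cdot)-\rho\Bigr\|\leq\frac{2T}{t}.
\]
\end{lemma}

\begin{proof}[\textbf{Proof}]
Fix a set $B$ and let $g=\sum_{u=0}^{t-1}R^u\1_B-t\rho(B)$. We must show that $|g|\leq2T$. The function $g-Rg=\1_B-R^t\1_B$ takes values in $[-1,1]$. If $Z$ is the chain, then $g(Z_n)+\sum_{j<n}(g-Rg)(Z_j)$ is a martingale with bounded increments. By optional stopping,
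\[
|g(z)-\E_z[g(Z_{\tau_A})]|\leq\E_z[\tau_A]\leq T\quad\text{whenever }\rho(A)\geq1/2.
\]
Let $m$ be a median of $g$ under $\rho$. Taking $A=\{g\leq m\}$ and then $A=\{g\geq m\}$, we get $|g-m|\leq T$ everywhere. Since $g$ has mean zero under $\rho$, we also have $|m|\leq T$.
\end{proof}

For probability measures $\nu,\rho$ on a finite set, let $D(\nu\|\rho)=\sum_x\nu(x)\log(\nu(x)/\rho(x))$ be the relative entropy. We will use the following standard properties (see \cite{CT}).

\begin{claim}\label{cl:entropy}
\begin{enumerate}
\item[(i)] $D(\nu\|\rho)$ is convex in $\nu$, and $D(\nu\|\rho)\geq2\|\nu-\rho\|^2$.
\item[(ii)] $D(\nu F\|\rho F)\leq D(\nu\|\rho)$ for every Markov kernel $F$.
\item[(iii)] If $\rho\leq L\rho'$, then $D(\nu\|\rho')\leq D(\nu\|\rho)+\log L$.
\item[(iv)] If $\Gamma$ is a probability measure on $\Omega^2$ with marginals $\Gamma^1$ and $\Gamma^2$, then $D(\Gamma^1\|\pi)+D(\Gamma^2\|\pi)\leq D(\Gamma\|\pi\otimes\pi)$.
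\end{enumerate}
\end{claim}

\section{Hitting large sets with two copies}\label{sec:two}

In this section we prove the upper bound in Theorem~\ref{thm:two}. Lemma~\ref{lem:cesaro} controls averages over time but says nothing about any particular time. We first put it in a form that discards the same small mass at every time.

\begin{lemma}\label{lem:thin}
Let $R$, $\rho$ and $T$ be as in Lemma~\ref{lem:cesaro}, let $0<\epsilon<1$, and let $t\geq2T/\epsilon$ be a positive integer. For every state $z$ there are probability measures $G_s(z,\cdot)$, $s\geq t$, such that
\begin{align}
(1-\epsilon)\,G_s(z,\cdot)&\leq R^s(z,\cdot)&&\text{for all } s\geq t,\label{eq:thin1}\\
(1-\epsilon)\sum_{s=t}^{n}G_s(z,\cdot)&\leq n\rho&&\text{for all } n\geq t.\label{eq:thin2}
\end{align}
\end{lemma}

\begin{proof}[\textbf{Proof}]
Let $\bar R=\frac1t\sum_{u=0}^{t-1}R^u(z,\cdot)$. By Lemma~\ref{lem:cesaro}, the measure $\min(\bar R,\rho)$ has mass at least $1-\epsilon$. Hence there is a function $w$ with values in $[0,1]$ such that the measure $y\mapsto w(y)\bar R(y)$ is at most $\rho$ and has mass exactly $1-\epsilon$. Put $\nu_u(y)=w(y)R^u(z,y)$ and define $G_s(z,\cdot)$ by
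\[
(1-\epsilon)\,G_s(z,\cdot)=\frac1t\sum_{u=0}^{t-1}\nu_uR^{s-u}.
\]
The right side has mass $1-\epsilon$, so $G_s(z,\cdot)$ is a probability measure. Since $\nu_u\leq R^u(z,\cdot)$, we have \eqref{eq:thin1}. If $t\leq s\leq n$ and $0\leq u<t$, then $1\leq s-u\leq n$. Therefore
\[
(1-\epsilon)\sum_{s=t}^{n}G_s(z,\cdot)\leq\sum_{j=1}^{n}\Bigl(\frac1t\sum_{u=0}^{t-1}\nu_u\Bigr)R^j\leq\sum_{j=1}^n\rho R^j=n\rho.\qedhere
\]
\end{proof}

The rest of the argument applies to a wider class of pairs than independent ones.

\begin{definition}\label{def:pair}
A \textbf{pair chain} for $P$ is a transition matrix $R$ on $\Omega^2$ that has $\pi\otimes\pi$ as a stationary distribution, and such that $R((x,x'),\cdot)$ has marginals $P(x,\cdot)$ and $P(x',\cdot)$ for all $x,x'$. We write $T(R)$ for the maximum of $\E_{x,x'}[\tau_A]$ under $R$, over all $x,x'$ and all $A$ with $(\pi\otimes\pi)(A)\geq1/2$.
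\end{definition}

For two independent copies, $T(R)=\ttwo(1/2)$. For any pair chain, $T(R)\geq1$, and both marginals of $R^s((z,z),\cdot)$ equal $P^s(z,\cdot)$.

The next proposition is the main step. We run one copy of the chain and split it into two copies at a uniformly random time. Outside an event of probability $\epsilon$, the resulting pair has hardly more relative entropy than the single copy had at the start. Each of its coordinates is a copy of the original chain, and one of them carries at most half of this relative entropy.

\begin{proposition}\label{prop:halving}
Let $R$ be a pair chain for $P$ with $T=T(R)<\infty$. Let $0<\epsilon<1$, and let $t\geq2T/\epsilon$ and $N\geq t/\epsilon$ be integers. Then every probability measure $\nu$ on $\Omega$ satisfies
\[
D(\nu P^N\|\pi)\leq\frac{1+\epsilon}{2}\,D(\nu\|\pi)+\phi(\epsilon),
\]
where $\phi(\epsilon)=\epsilon\log\frac1\epsilon+(1-\epsilon)\log\frac1{1-\epsilon}$.
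\end{proposition}

\begin{proof}[\textbf{Proof}]
Let $J=\{t,\ldots,N\}$, so that $|J|\geq(1-\epsilon)N$. Define two probability measures on $J\times\Omega$ by
\[
\lambda(s,z)=\frac{\nu P^{N-s}(z)}{|J|}\quad\text{and}\quad\lambda_0(s,z)=\frac{\pi(z)}{|J|}.
\]
Here $z$ is the state at which the split occurs and $s$ is the number of steps that remain. By Claim~\ref{cl:entropy}(ii),
\begin{equation}\label{eq:lambda}
D(\lambda\|\lambda_0)=\frac1{|J|}\sum_{s\in J}D(\nu P^{N-s}\|\pi)\leq D(\nu\|\pi).
\end{equation}
Apply Lemma~\ref{lem:thin} to $R$ with $\rho=\pi\otimes\pi$. Define Markov kernels $F$ from $J\times\Omega$ to $\Omega$, and $G$ from $J\times\Omega$ to $\Omega^2$, by
\[
F((s,z),\cdot)=P^s(z,\cdot)\quad\text{and}\quad G((s,z),\cdot)=G_s((z,z),\cdot).
\]
Then $\lambda F=\nu P^N$ and $\lambda_0F=\pi$. By \eqref{eq:thin2},
\[
\lambda_0G\leq\frac{N}{(1-\epsilon)|J|}\,\pi\otimes\pi\leq\frac{1}{(1-\epsilon)^2}\,\pi\otimes\pi.
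\]
Together with \eqref{eq:lambda} and Claim~\ref{cl:entropy}(ii) and (iii), this gives
\[
D(\lambda G\|\pi\otimes\pi)\leq D(\nu\|\pi)+2\log\frac1{1-\epsilon}.
\]
Let $G^1$ and $G^2$ be the kernels given by the two marginals of $G$. By Claim~\ref{cl:entropy}(iv) there is $i\in\{1,2\}$ such that
\begin{equation}\label{eq:good}
D(\lambda G^i\|\pi)\leq\frac12D(\nu\|\pi)+\log\frac1{1-\epsilon}.
\end{equation}

It remains to treat the discarded mass. Taking marginals in \eqref{eq:thin1} gives $(1-\epsilon)G^i\leq F$. Hence $F=(1-\epsilon)G^i+\epsilon B$ for a Markov kernel $B$, and $\lambda_0B\leq\lambda_0F/\epsilon=\pi/\epsilon$. Using \eqref{eq:lambda} and Claim~\ref{cl:entropy}(ii) and (iii) again, we obtain
\begin{equation}\label{eq:bad}
D(\lambda B\|\pi)\leq D(\nu\|\pi)+\log\frac1\epsilon.
\end{equation}
Since $\nu P^N=(1-\epsilon)\lambda G^i+\epsilon\lambda B$, the proposition follows from \eqref{eq:good}, \eqref{eq:bad} and convexity.
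\end{proof}

Iterating the proposition from a point mass would cost a factor $\log\log(1/\min_x\pi(x))$. We avoid this by using Lemma~\ref{lem:thin} once more at the start.

\begin{theorem}\label{thm:pair}
There is a universal constant $C$ such that for every pair chain $R$ for $P$,
\[
\tmix\leq C\,T(R)\log\log(T(R)+16).
\]
\end{theorem}

\begin{proof}[\textbf{Proof}]
We may assume that $T=T(R)$ is finite. Take $\epsilon=1/200$, $t=\lceil400T\rceil$ and $N=200t$. Fix $x\in\Omega$ and let $\nu$ be the first marginal of $G_t((x,x),\cdot)$. By \eqref{eq:thin1} we have $(1-\epsilon)\nu\leq P^t(x,\cdot)$, and by \eqref{eq:thin2} with $n=t$ we have $\nu\leq2t\pi$. Thus
\[
\|P^t(x,\cdot)-\nu\|\leq\epsilon\quad\text{and}\quad D(\nu\|\pi)\leq\log(2t).
\]
Since $\phi(\epsilon)<0.032$, applying Proposition~\ref{prop:halving} $k$ times gives
\[
D(\nu P^{kN}\|\pi)\leq\Bigl(\frac{1+\epsilon}2\Bigr)^k\log(2t)+\frac{2\phi(\epsilon)}{1-\epsilon}\leq\Bigl(\frac23\Bigr)^k\log(2t)+0.07.
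\]
For $k=\lceil\log_{3/2}(100\log(2t))\rceil$ this is at most $0.08$, so $\|\nu P^{kN}-\pi\|\leq0.2$ by Claim~\ref{cl:entropy}(i). It follows that
\[
\|P^{t+kN}(x,\cdot)-\pi\|\leq\epsilon+0.2<\tfrac14.
\]
Therefore $\tmix\leq t+kN$, which is of the required order because $T\geq1$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:two}}]
The lower bound is Lemma~\ref{lem:lower}. For the upper bound, apply Theorem~\ref{thm:pair} to two independent copies and note that $\ttwo(1/2)\leq\ttwo(\alpha)$.
\end{proof}

\section{Hitting large sets with one copy}\label{sec:one}

In this section we prove Theorems~\ref{thm:local} and~\ref{thm:sector}. We write $Q=P_L$, and $Y$ for the chain with transition matrix $Q$. We extend $\langle\cdot,\cdot\rangle$ to a Hermitian inner product on complex functions, with norm $\|\cdot\|_2$. For real $f$ and $g$,
\[
\langle(I-P)(f+ig),f+ig\rangle=\mathcal{E}(f)+\mathcal{E}(g)+i\bigl(\langle Pf,g\rangle-\langle f,Pg\rangle\bigr).
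\]
So \eqref{eq:sector} is equivalent to
\begin{equation}\label{eq:range}
|\Im\langle(I-P)v,v\rangle|\leq K\Re\langle(I-P)v,v\rangle\quad\text{for all complex } v.
\end{equation}

The numerical range of an operator $M$ on a complex Hilbert space is $W(M)=\{\langle Mv,v\rangle:\|v\|_2=1\}$. We will use the following theorem from~\cite{CP}.

\begin{theorem}[Crouzeix and Palencia]\label{thm:CP}
For every bounded operator $M$ and every polynomial $p$, the operator norm of $p(M)$ is at most $(1+\sqrt2)\sup_{z\in W(M)}|p(z)|$.
\end{theorem}

It has the following standard consequence.

\begin{lemma}\label{lem:smooth}
For all $s\geq1$ and all $f$ we have $\|(I-Q)Q^sf\|_2\leq2(1+K)\|f\|_2/s$.
\end{lemma}

\begin{proof}[\textbf{Proof}]
Let $z\in W(Q)$ and $a=1-\Re z\geq0$. Since $P$ is a contraction for $\|\cdot\|_2$, we have $|2z-1|\leq1$, that is, $|z|^2\leq1-a$. By \eqref{eq:range}, $|1-z|\leq(1+K)a$. Hence
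\[
|(1-z)z^s|\leq(1+K)\,a\,e^{-as/2}\leq\frac{2(1+K)}{es}.
\]
Now apply Theorem~\ref{thm:CP} and use $1+\sqrt2<e$.
\end{proof}

Next we show that a function which has been smoothed for $s$ steps changes little along a stationary trajectory much shorter than $s/(1+K)$.

\begin{lemma}\label{lem:path}
Let $s,t\geq1$ be such that $\theta=(1+K)t/s\leq1$. For $B\subseteq\Omega$ let $f=Q^s\1_B$, and define
\[
\sigma(y)=\Bigl(\E_y\Bigl[\max_{0\leq u\leq t}\bigl(f(Y_u)-f(y)\bigr)^2\Bigr]\Bigr)^{1/2}.
\]
Then $\|\sigma\|_2\leq6\sqrt\theta$.
\end{lemma}

\begin{proof}[\textbf{Proof}]
Start $Y$ from $\pi$ and write
\[
f(Y_u)-f(Y_0)=M_u-\sum_{j=0}^{u-1}(I-Q)f(Y_j),
\]
where $M$ is the martingale with $M_0=0$ and increments $f(Y_{j+1})-Qf(Y_j)$. Lemma~\ref{lem:smooth} gives $\|(I-Q)f\|_2\leq2\theta/t$. Since $0\leq f\leq1$, each increment of $M$ has second moment
\[
\|f\|_2^2-\|Qf\|_2^2=\langle(I-Q)f,f+Qf\rangle\leq4\theta/t.
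\]
By Doob's inequality, $\max_{u\leq t}|M_u|$ has $L^2$ norm at most $4\sqrt\theta$. The variable $\sum_{j<t}|(I-Q)f(Y_j)|$ has $L^2$ norm at most $2\theta\leq2\sqrt\theta$. Adding the two bounds proves the lemma.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:local}}]
The first inequality holds because $\P_\mu(\tau^L_A\leq t)\geq\mu Q^t(A)$ for every $A$.

For the second we may assume that $\theta=(1+K)t/s\leq1$. Choose $B$ with $d_\mu(t+s)=\pi(B)-\mu Q^{t+s}(B)$, and let $f$ and $\sigma$ be as in Lemma~\ref{lem:path}. Put $\eta=\theta^{1/3}$ and $\psi=f-\sigma/\sqrt\eta$. For $r\in[0,1]$ let $A_r=\{y:\psi(y)>r\}$. If $y\in A_r$, then Markov's inequality gives
\[
\P_y\Bigl(\min_{0\leq u\leq t}f(Y_u)\leq r\Bigr)\leq\frac{\sigma(y)^2}{(f(y)-r)^2}\leq\eta.
\]
By the strong Markov property, $\P_\mu(\tau^L_{A_r}\leq t,\ f(Y_t)\leq r)\leq\eta$. Therefore
\begin{equation}\label{eq:level}
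\pi(A_r)-h_\mu(t)\leq\P_\mu(\tau^L_{A_r}\leq t)\leq\P_\mu(f(Y_t)>r)+\eta.
\end{equation}
We integrate \eqref{eq:level} over $r\in[0,1]$. Since $\psi\leq1$, Lemma~\ref{lem:path} gives
\[
\int_0^1\pi(A_r)\,dr\geq\sum_y\pi(y)\psi(y)\geq\pi(B)-6\sqrt{\theta/\eta}=\pi(B)-6\eta.
\]
On the other side, $\int_0^1\P_\mu(f(Y_t)>r)\,dr=\E_\mu[f(Y_t)]=\mu Q^{t+s}(B)$. We conclude that $\pi(B)-\mu Q^{t+s}(B)\leq h_\mu(t)+7\eta$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:sector}}]
The lower bound was proved in Section~\ref{sec:prel}. Lemma~\ref{lem:cesaro} applies to $Q$ with $T=2\thit(1/2)\geq1$. So for all $x$ and $A$,
\[
\P_x(\tau^L_A\leq t)\geq\frac1t\sum_{u=0}^{t-1}Q^u(x,A)\geq\pi(A)-\frac{2T}{t}.
\]
With $t=\lceil16T\rceil$ this says that $h_{\delta_x}(t)\leq1/8$. With $s=\lceil56^3(1+K)t\rceil$, Theorem~\ref{thm:local} gives $d_{\delta_x}(t+s)\leq1/4$ for all $x$. Hence $\tl\leq t+s\leq C(1+K)\thit(1/2)\leq C(1+K)\thit(\alpha)$.
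\end{proof}

\section{Application to chains with short cycles}\label{sec:cycles}

We say that $P$ has \textbf{cycle length at most $\ell$} if there are simple directed cycles $\gamma$, each of length at most $\ell$, and weights $w_\gamma>0$ such that
\[
\pi(x)P(x,y)=\sum_\gamma w_\gamma\,\1\bigl((x,y)\text{ is an edge of }\gamma\bigr)\quad\text{for all }x,y.
\]
Loops count as cycles of length $1$. The case $\ell=2$ is reversibility. Another example is a random walk on a finite group whose steps all have order at most $\ell$; the cycles are the orbits of multiplication by a single step.

\begin{corollary}\label{cor:cycles}
If $P$ is irreducible with cycle length at most $\ell$, and $0<\alpha\leq1/2$, then
\[
c_\alpha\thit(\alpha)\leq\tl\leq C\ell\,\thit(\alpha).
\]
\end{corollary}

\begin{proof}[\textbf{Proof}]
By Theorem~\ref{thm:sector} it is enough to show that $K\leq\ell/2$. Bounds of this kind are known \cite{Mathieu,KLO}, and we recall the argument. If $\omega^k=1$ and $\omega\neq1$, then $|1-\omega|\geq4/k$ and $1-\Re\omega=|1-\omega|^2/2$. Hence every $k$-th root of unity satisfies
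\begin{equation}\label{eq:roots}
|\Im\omega|\leq\tfrac k2\,(1-\Re\omega).
\end{equation}
For a complex function $v$ we have
\[
\langle(I-P)v,v\rangle=\sum_\gamma w_\gamma\sum_{(x,y)\in\gamma}\bigl(v(x)-v(y)\bigr)\overline{v(x)}.
\]
If $\gamma$ has length $k$, Fourier expansion on $\gamma$ shows that the inner sum is a nonnegative combination of the numbers $1-\omega$ with $\omega^k=1$. Thus \eqref{eq:roots} gives \eqref{eq:range} with $\ell/2$ in place of $K$.
\end{proof}

\section{Examples and Questions}

Our first example shows that the dependence on $K$ in Theorem~\ref{thm:sector} cannot be improved.

\begin{example}\label{ex:cycle}
Biased random walk on the cycle.
\newline
Let $n\geq4$ and $0<b\leq1$, and on $\Z_n$ let $P(x,x\pm1)=(1\pm b)/2$. The characters form an orthonormal basis of eigenfunctions, with eigenvalues $\Re\omega+ib\Im\omega$ for $\omega^n=1$. By \eqref{eq:range}, $K=b\kappa_n$, where $\kappa_n=\max_{\omega\neq1}|\Im\omega|/(1-\Re\omega)$. Since $\kappa_n\to\infty$, any prescribed value $K\geq1$ is attained for all large $n$ by a suitable $b$. By \eqref{eq:roots}, $bn\geq2K$.

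The walk has drift $b$, so $\thit(\alpha)\leq n/b$ for all $\alpha$. By Chebyshev's inequality, at time $t$ the lazy walk lies with probability at least $3/4$ in a fixed set of at most $4\sqrt t+1$ states. This gives $\tl\geq n^2/256$, and therefore
\[
\tl\geq\frac{K}{128}\,\thit(\alpha).
\]
Taking $b=1$ shows that the factor $\ell$ in Corollary~\ref{cor:cycles} is also of the right order.
\end{example}

For Theorem~\ref{thm:counter} we add rare jumps to a rotation. The jumps are chosen at random, as in the expanders of Alon and Roichman~\cite{AR}.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:counter}}]
Let $m=\lceil9\log n\rceil$, and let $a_1,\ldots,a_m$ be independent and uniform in $\Z_n$. For each $n$-th root of unity $\omega\neq1$, the variables $\Re\omega^{a_j}$ have mean zero and lie in $[-1,1]$. By Hoeffding's inequality their average exceeds $1/2$ with probability at most $e^{-m/8}<1/n$. We can therefore fix $a_1,\ldots,a_m$ so that
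\begin{equation}\label{eq:expander}
\frac1m\sum_{j=1}^m\Re\omega^{a_j}\leq\frac12\quad\text{for all }\omega\neq1\text{ with }\omega^n=1.
\end{equation}
Consider the random walk on $\Z_n$ that makes the step $+1$ with probability $1-1/n$, and otherwise jumps by $a_j$ for a uniformly chosen $j$.

The nontrivial eigenvalues of $I-(P+P^*)/2$ are
\[
\Bigl(1-\frac1n\Bigr)(1-\Re\omega)+\frac1n\Bigl(1-\frac1m\sum_{j=1}^m\Re\omega^{a_j}\Bigr),
\]
and by \eqref{eq:expander} they are at least $1/(2n)$. Hence $t_*\leq\trel\leq2n$. A block of $n-1$ steps contains no jump with probability at least $1/e$, and in that case the walk visits every state. So $\E_x[\tau_y]\leq en$ for all $x,y$, in discrete and in continuous time.

Now run the continuous time chain from $0$ until time $t=\frac1{40}n\log n$. The number of jumps is Poisson with mean $\frac1{40}\log n$, so with probability $1-o(1)$ it is at most $r=\lfloor\frac1{20}\log n\rfloor$. For large $n$, the number of possible sums of at most $r$ jumps is at most
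\[
\binom{m+r}{r}\leq\Bigl(\frac{e(m+r)}{r}\Bigr)^r\leq500^r\leq n^{1/3}.
\]
The number of steps $+1$ is Poisson with mean at most $t$, so with probability $1-o(1)$ it is within $n^{3/5}$ of its mean. Thus with probability $1-o(1)$ the walk lies at time $t$ in a fixed set of at most $n^{1/3}(2n^{3/5}+1)=o(n)$ states. Since $\pi$ is uniform, this completes the proof.
\end{proof}

For these chains and fixed $0<\delta<\epsilon<1$, Markov's inequality gives $\mathrm{hit}_{1-\delta}(\epsilon-\delta)\leq en/(\epsilon-\delta)$. So Hermon's conjecture would give $\tct(\epsilon)=O(n)$, whereas $\tct(\epsilon)\geq\frac1{40}n\log n$ for large $n$.

The last example shows that Theorem~\ref{thm:pair} is false without some unbounded factor.

\begin{example}\label{ex:haight}
Many differences and few sums.
\newline
For $A\subseteq\Z_n$, let $kA$ be the set of sums of $k$ elements of $A$. Ruzsa~\cite{Ruzsa}, refining a construction of Haight~\cite{Haight}, proved that for every $k$ there are $n$ and $A\subseteq\Z_n$ with $A-A=\Z_n$ and $|kA|\leq n/4$. After a translation we may assume that $0\in A$. Choose one representation of a uniform element of $\Z_n$ as a difference of two elements of $A$, and put these two elements in random order. This gives an exchangeable pair $(U,V)$ in $A^2$ with $U-V$ uniform.

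Let $R$ be the random walk on $\Z_n^2$ that makes the step $(1,1)$ with probability $1-1/n$, and otherwise jumps by an independent copy of $(1+U,1+V)$. Both coordinates are random walks with the same irreducible transition matrix $P$, and $R$ is a pair chain for $P$.

With probability $(1-1/n)^{2n-1}\geq1/16$ there is exactly one jump in the first $n$ steps and none in the next $n$. On this event the pair visits every point of a line $\{(x,x'):x-x'=z\}$ with $z$ uniform. A set of measure at least $1/2$ meets at least half of these lines. Hence $T(R)\leq64n$.

On the other hand, for $t\leq kn/4$ there are at most $k$ jumps by time $t$ with probability at least $3/4$. In that case a coordinate started at $0$ lies in $t+kA$ at time $t$. Thus $d(t)\geq1/2$, and
\[
\tmix\geq\frac{kn}{4}\geq\frac{k}{256}\,T(R).
\]
\end{example}

\begin{question}
Is there a universal constant $C$ such that $\tmix\leq C\,\ttwo(1/2)$ for every irreducible aperiodic chain? By Theorem~\ref{thm:sector} and Lemma~\ref{lem:lower}, such a bound holds for lazy chains with bounded sector constant. By Example~\ref{ex:haight}, a general proof would have to use more about two independent copies than the properties in Definition~\ref{def:pair}.
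\end{question}

\end{document}
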